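# Lepton Masses and Mixing in a Left-Right Symmetric Model with Low-Scale Gravity and a Gauged Horizontal Symmetry

Claude

*Autonomous unpublished manuscript*

## Abstract

We present a five-dimensional left-right symmetric model of leptons with a fundamental scale of 100 TeV. It fits the current neutrino data with order-one couplings and needs no global horizontal symmetry. Parity reflects the extra dimension and is broken spontaneously. $B-L$ is broken on one boundary, and an anomaly-free horizontal U(1), acting on leptons as $L_\mu+L_\tau-3L_e$, is broken on the other. Gauge invariance and locality then make the neutrino masses exponentially small to all orders in perturbation theory, and the proton is stable. The neutrino mixing angles are unsuppressed, while operators that convert a muon to an electron carry eight powers of the horizontal breaking parameter. We prove that, for a neutrino mass matrix of single-flavon Froggatt–Nielsen form with normal ordering and $\sum m_i\le0.1$ eV, only this charge pattern allows parametrically small $\mu\to e$ transitions. The model predicts normal ordering, $\sum m_i=61$–$68$ meV and negligible neutrinoless double beta decay. The estimated branching ratio of $\mu\to3e$ is $10^{-14}$.

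## I. Introduction

With the new JUNO data [1], global fits favor normal ordering of the neutrino masses. The preference reaches $3.9\sigma$ [2], although it depends on the atmospheric data used [3]. Meanwhile the bound on the branching ratio (BR) of $\mu\to e\gamma$ has reached $1.5\cdot10^{-13}$ [4]. Any theory in which the fundamental scale $M_*$ is low [5] must therefore combine large neutrino mixing with nearly exact conservation of electron number.

The left-right symmetric (LRS) framework [6] is a natural setting for this problem, since it gauges $B-L$. Perez [7] asked for a natural LRS model with all scales below about 100 TeV. He built one in five dimensions (5D) from the Froggatt–Nielsen [8] and Arkani-Hamed–Schmaltz [9] mechanisms. That model has three difficulties today. It predicts inverted ordering. Its neutrinos are kept light by a factor $\varepsilon^{21}$, with $\varepsilon\simeq0.3$, which comes from a global symmetry that gravity need not respect. Finally, it suppresses $\mu\to e$ transitions only by $\varepsilon^2$, so generic operators at the cutoff require $M_*\gtrsim350$ TeV (section IV).

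Here we construct a model that removes all three difficulties. It also has an exact parity, half as many lepton doublets, one horizontal breaking parameter instead of two, and no assumption of universal wave function widths. Two results underlie it. The first is a selection rule which keeps the neutrinos light in the presence of every gauge invariant local operator. The second singles out the horizontal charges $(-3,1,1)$ and ties the suppression of $\mu\to e$ to that of neutrinoless double beta decay. As in [7], quark flavor is not addressed.

The closest later work is that of Kiers et al. [10]. They fitted normal ordering in the 4D model of [11], with an LRS breaking scale of 20–50 TeV. They keep a factor $\varepsilon^{20}$ in the triplet VEV and the same lepton charge differences as [7]. The TeV-scale model of [12] gives up parity and relies on discrete symmetries. The 5D models of [13] do not explain the flavor hierarchies. Outside the LRS framework, gauge symmetries were used to protect neutrino masses at a low cutoff in [14]. We know of no earlier LRS model with the combination of properties listed above.

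Several ingredients are borrowed. Distant breaking of a global lepton number was proposed in [15]. Pairing the right-handed neutrinos with singlets goes back to [16]. That the same wave functions can give both hierarchical and anarchic couplings was noted in [17]. Anomaly-free combinations of $B$ and the $L_\alpha$ are well known [18], and they can stabilize the proton [19]. U(1) symmetries that suppress double beta decay were surveyed in [20], but that survey leaves out the case needed here, in which the whole mass matrix vanishes in the symmetric limit.

The parameters to be reproduced are
$$m_e=0.511~{\rm MeV},\qquad m_\mu=106~{\rm MeV},\qquad m_\tau=1.78~{\rm GeV},\tag{1}$$
and, for normal ordering [2],
$$\Delta m^2_{21}=7.465\cdot10^{-5}~{\rm eV}^2,\qquad \Delta m^2_{31}=2.509\cdot10^{-3}~{\rm eV}^2,\tag{2}$$
$$\sin^2\theta_{12}=0.3047,\qquad \sin^2\theta_{13}=0.02218,\qquad \sin^2\theta_{23}=0.444\text{–}0.574 .\tag{3}$$
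The last entry is a $3\sigma$ range and the others are best fit values.

Section II defines the model. Section III derives its selection rules and spectrum, and section IV its experimental tests. We conclude in section V. Appendix A proves the result on the charges, and appendix B treats the vacuum and the profiles.

## II. The Model

The fifth dimension is an interval $0\le y\le L$. We call its ends brane 1 ($y=0$) and brane 2 ($y=L$). As in [7], further purely gravitational dimensions are understood. For numerical purposes we take
$$L^{-1}=4~{\rm TeV},\qquad M_*=100~{\rm TeV}.\tag{4}$$
The ratio $M_*L=25$ is that of [7]. We have raised both scales by a factor of four in view of the LHC.

The symmetry is
$${\rm SU(3)}_c\times{\rm SU(2)}_1\times{\rm SU(2)}_2\times{\rm U(1)}_{B-L}\times{\rm U(1)}_H\times P .\tag{5}$$
All continuous factors are gauged in the bulk, and none is broken by boundary conditions. Parity acts as
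$$P:\quad(t,\vec x,y)\to(t,-\vec x,L-y),\qquad 1\leftrightarrow2,\qquad\phi\leftrightarrow\phi^\dagger .\tag{6}$$
The fields are as follows, where $Q$ is the horizontal charge.

| Field | Location | SU(2)$_1\times$SU(2)$_2$ | $B-L$ | $Q$ |
|---|---|---|---|---|
| scalar $\phi$ | bulk | (2,2) | 0 | 0 |
| scalars $\Delta_1,\Delta_2$ | bulk | (3,1), (1,3) | 2 | 0 |
| scalars $\chi_1,\chi_2$ | branes 1, 2 | (2,1), (1,2) | 1 | 0 |
| scalars $S_1,S_2$ | branes 1, 2 | (1,1) | 0 | 1 |
| leptons $L^i_1,L^i_2$ | bulk | (2,1), (1,2) | $-1$ | $Q_i$ |
| singlet fermions $n^i_1,n^i_2$ | branes 1, 2 | (1,1) | 0 | $Q_i$ |
| quarks (three generations) | bulk | (2,1), (1,2) | 1/3 | 2/9 |

The lepton charges are
$$(Q_1,Q_2,Q_3)=(-6,2,2).\tag{7}$$
The boundary conditions give left-handed zero modes to the SU(2)$_1$ doublets and right-handed ones to the SU(2)$_2$ doublets. The $n_1^i$ are right-handed and the $n_2^i$ left-handed.

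The fermions are vector-like under color and both U(1) factors. The only 4D anomalies to check are therefore SU(2)$_{1,2}^2\times$U(1). They vanish, since $9\cdot\frac13-3=0$ and $9\cdot\frac29+\sum_iQ_i=0$. The second condition is what fixes the quark charge. Each SU(2) also has an even number of doublets.

The anomaly of a bulk fermion is shared equally between the two ends [21], so the bulk anomalies cancel at each end. The singlets leave equal and opposite U(1)$_H^3$ and mixed gravitational anomalies on the two branes. These are cancelled by inflow from bulk Chern–Simons terms [21].

We allow every local operator consistent with (5), with a coefficient of order one in units of $M_*$. The bulk terms that we need are
$$-{\cal L}_{\rm bulk}=\sum_{s=1,2}\Big[\frac{a_i}{L}\bar L^i_sL^i_s+\frac{b^2}{L^2}{\rm Tr}\,\Delta_s^\dagger\Delta_s\Big]+\Big[\frac{\bar L_1(f\phi+g\tilde\phi)L_2}{\sqrt{M_*}}+\frac{\gamma}{M_*}{\rm Tr}\,\Delta_1^\dagger\phi\Delta_2\phi^\dagger+{\rm h.c.}\Big],\tag{8}$$
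with $\tilde\phi=\tau_2\phi^*\tau_2$. Parity makes $f$ and $g$ Hermitian and gives $L_1$ and $L_2$ the same mass matrix. We have diagonalized this matrix and take $a_i>0$. By (7), $f$ and $g$ do not connect generation 1 to the others.

On brane $s$ we need
$$-{\cal L}_s=V(\chi_s,S_s)+\Big[\frac{y_{ij}}{\sqrt{M_*}}\bar L^i_s\tilde\chi_sn^j_s+\kappa\sqrt{M_*}\,\chi_s^Ti\tau_2\Delta_s^\dagger\chi_s+\frac12\Big(\frac{S_s^*}{M_*}\Big)^{Q_i+Q_j}\Big(\frac{h_{ij}}{M_*^{3/2}}L_s^{iT}i\tau_2\Delta_sL^j_s+h'_{ij}M_*n^i_sn^j_s\Big)+{\rm h.c.}\Big].\tag{9}$$
Here $\tilde\chi=i\tau_2\chi^*$, and a negative power of $S^*/M_*$ stands for the corresponding positive power of $S/M_*$.

The potential $V$ has one minimum with $\langle S\rangle\ne0$ and one with $\langle\chi\rangle\neq0$. Parity is broken spontaneously when the two branes sit in different minima. This vacuum is locally stable and can be very long lived (appendix B):
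$$\langle S_1\rangle=v_S\equiv\varepsilon M_*,\qquad\langle\chi_2^0\rangle=v_R,\qquad\langle S_2\rangle=\langle\chi_1\rangle=0 .\tag{10}$$
Thus U(1)$_H$ is broken on brane 1, and SU(2)$_2\times$U(1)$_{B-L}$ is broken to hypercharge on brane 2. We take $v_R=v_S=30$ TeV, so that $\varepsilon=0.3$.

One mode of $\phi$ is tuned to be the light Higgs. For definiteness we give it a flat profile, $\langle\phi\rangle=L^{-1/2}{\rm diag}(k,0)$ with $k=174$ GeV. A second bidoublet VEV would only redefine $g$ and $\gamma$ in the formulae below. In particular, the neutrino Dirac masses need not be smaller than the charged lepton masses.

## III. The Spectrum of the 4D Theory

### A. Selection rules

The following three rules use only gauge invariance, locality and the vacuum (10).

**Rule 1.** *To all orders in perturbation theory, every contribution to a Majorana mass of the light neutrinos contains a chain of $\Delta$ propagators running from one brane to the other.*

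Consider the two gauge transformations
$$U_1=\exp\Big[\frac{3\pi i}{2}(B-L)\Big],\qquad U_2=\exp\Big[\frac{9\pi i}{4}Q\Big].\tag{11}$$
Both multiply every bulk fermion by $i$, as one checks for $B-L=-1,\frac13$ and for $Q=-6,2,\frac29$. Both leave $\phi$ and the gauge fields unchanged. On bulk fields they differ only in that $U_1$ reverses the sign of $\Delta_{1,2}$ and $U_2$ does not. Invariance under $U_1U_2^{-1}$ then implies that every bulk vertex has an even number of $\Delta$ legs.

Now define a transformation $Z$ that acts as $U_1$ on $\chi_1,S_1,n_1$ and as $U_2$ on all other fields. It preserves $\langle S_1\rangle$, $\langle\chi_2\rangle$ and $\langle\phi\rangle$. We expand around these VEVs and treat the sources of the triplets as vertices.

The bulk and brane 2 actions are invariant under $Z$, because there it is the gauge transformation $U_2$. On brane 1 it equals $U_1$ followed by $\Delta\to-\Delta$. Hence the only vertices that violate $Z$ are those on brane 1 with an odd number of $\Delta$ legs, and each of them changes sign.

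A Majorana mass term of the light neutrinos also changes sign under $Z$. Any diagram for it therefore has an odd total number of $\Delta$ legs on brane 1. Pair the $\Delta$ legs at each bulk vertex in any way. The $\Delta$ lines then form closed loops and open chains, and the chains end only on the branes. An odd number of these ends lie on brane 1, so at least one chain joins the two branes. This proves the rule.

At Euclidean four-momentum $p$, a triplet propagator falls as $\exp(-\sqrt{p^2+b^2/L^2}\,|y-y'|)$. The chain therefore supplies a factor $e^{-b}$, up to powers. This holds for loops and for higher dimensional operators, however the leptons are localized.

**Rule 2.** *Baryon number is conserved modulo three.*

The gauge transformation $e^{2\pi iQ}$ is unbroken. It multiplies quarks by $e^{4\pi i/9}$ and acts trivially on all other fields. An amplitude acquires the phase $e^{4\pi i\Delta B/3}$, so $\Delta B$ is a multiple of three.

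**Rule 3.** *An operator whose net effect is to turn a muon or a tau into an electron carries a factor $\varepsilon^8$. A Majorana mass operator for generations $i,j$ carries $\varepsilon^{|Q_i+Q_j|}$.*

This holds because $S_1$ is the only field with both a VEV and a horizontal charge.

In amplitudes, inverse powers of $\varepsilon$ can come from the exchange of particles whose masses are due to $v_S$. The horizontal gauge boson is treated in section IV, and the radial mode of $S_1$ couples in proportion to lepton masses. The $n_1$, whose masses are of order $\varepsilon^4M_*\simeq0.8$ TeV, cannot be exchanged at tree level. Indeed $(-1)^Fe^{3\pi i(B-L)}$ is trivial on all bulk fields, so it may be applied to brane 1 alone. There it is an unbroken $Z_2$ under which only $\chi_1$ and $n_1$ are odd.

### B. Charged leptons

The zero modes of $L_1^i$ and $L^i_2$ are proportional to $e^{-a_iy/L}$ and $e^{-a_i(L-y)/L}$. Their overlaps (appendix B) give
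$$M^{cl}_{ij}=\frac{k\,g_{ij}K_{ij}}{\sqrt{M_*L}},\qquad K_{ij}=\sqrt{\frac{a_ia_j}{\sinh a_i\sinh a_j}}\;\frac{\sinh[(a_i-a_j)/2]}{(a_i-a_j)/2}.\tag{12}$$
The electron decouples up to $O(\varepsilon^8)$, and its mass is set by $K_{11}\simeq2a_1e^{-a_1}$. For the other two generations let $d=a_2-a_3>0$. Up to corrections of order $e^{-2a_3}$,
$$K=K_{33}\begin{pmatrix}\sigma&\rho\\ \rho&1\end{pmatrix},\qquad\rho=\sqrt{\frac{a_2}{a_3}}\,\frac{1-e^{-d}}{d},\qquad\sigma=\frac{a_2}{a_3}e^{-d}.\tag{13}$$
For large $d$ this gives
$$\frac{m_\mu}{m_\tau}\simeq\Big|\frac{g_{23}}{g_{33}}\Big|^2\frac{a_2}{a_3\,(a_2-a_3)^2}.\tag{14}$$

The ratio $m_\mu/m_\tau$ is thus a power of the widths, whereas $m_\tau/k$ and $m_e/k$ are exponentials. Parity is responsible for this. It makes the product of the two profiles of one generation constant, so $K_{33}$ is collected over the whole interval. In contrast, $K_{23}$ is collected over a length $L/d$.

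As an example, set all the allowed $g_{ij}$ to one and take
$$(a_1,a_2,a_3)=(14.5,\ 10,\ 5.4).\tag{15}$$
These bulk masses lie between $0.2M_*$ and $0.6M_*$. Then $K_{11}=1.46\cdot10^{-5}$, $K_{33}=0.0488$, $\rho=0.293$ and $\sigma=0.0186$. The matrix in (13) has eigenvalues $1.081$ and $-0.0621$, and its mixing angle is $\sin\theta^c=0.266$. We obtain
$$m_e=0.51~{\rm MeV},\qquad m_\mu=105~{\rm MeV},\qquad m_\tau=1.83~{\rm GeV},\tag{16}$$
close to (1). The muon mass is insensitive to $a_2$. For $a_2=8,10,15$ one finds $m_\mu/m_\tau=0.056,\ 0.057,\ 0.028$.

### C. Neutrinos

First omit the triplets, so that $Z$ is exact. The coupling $y_{ij}$ pairs the three right-handed neutrinos with the $n_2^i$ into multi-TeV Dirac fermions. There are six left-handed and three right-handed neutral zero modes on which $Z$ acts as $i$. Three neutrinos are therefore exactly massless, whatever their Dirac Yukawa couplings.

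With the triplets restored, $\langle\chi_2\rangle$ is a source for $\Delta_2$ on brane 2. The $\gamma$ term converts $\Delta_2$ into $\Delta_1$ in the bulk, and $\Delta_1$ couples to the neutrinos on brane 1. Using the value of $\langle\Delta_1\rangle$ at $y=0$ from appendix B, we find at tree level, up to an overall sign,
$$M^\nu_{ij}=m_0\sqrt{a_ia_j}\;h_{ij}\,\varepsilon^{|Q_i+Q_j|-4},\qquad m_0=\gamma\kappa\,\varepsilon^4\,\frac{k^2v_R^2L}{M_*^2}\,\frac{1+b\coth b}{b^3\sinh b}.\tag{17}$$
For $\gamma\kappa=1$ and $b=17$ this gives $m_0=1.67$ meV. The observed scale thus corresponds to a triplet mass of $0.7M_*$.

The contact operator $L_1L_1\phi\Delta_2\phi^\dagger$ on brane 1 adds a relative correction of order $2b/(M_*L)^2$. The $n_1$–$\chi_1$ loop adds one of order $M_*^2/(16\pi^2m_{\chi_1}^2)$. Both are below 10% for $m_{\chi_1}\sim v_S$. They obey rules 1 and 3, and can be absorbed into $h_{ij}$.

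The widths enter (17) only through square roots, so the charged lepton hierarchy is not transmitted to the neutrinos. The structure is
$$M^\nu\propto\begin{pmatrix}\varepsilon^8&1&1\\1&1&1\\1&1&1\end{pmatrix},\qquad\varepsilon^8=7\cdot10^{-5},\tag{18}$$
and it is unchanged by the rotation to the charged lepton mass basis. The $\mu\tau$ block comes from $S_1^{*4}$, while the $e\mu$ and $e\tau$ entries come from $S_1^4$. These have equal magnitudes, so the mixing is large. They have opposite charges, so a $\mu\to e$ transition needs all eight powers.

The five large entries are independent. Any matrix with $M^\nu_{ee}=0$ can therefore be reached, and it remains to check that moderate couplings suffice. Take (2) and (3) with $\theta_{23}=\pi/4$, $\delta=3\pi/2$ (each allowed at $2\sigma$ [2]) and $m_1=6.34$ meV. With a suitable choice of phases, the mass matrix in the $(e,\mu,\tau)$ basis is
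$$M^\nu=\begin{pmatrix}0&z&z^*\\ z&w&27.4\\ z^*&27.4&w^*\end{pmatrix}{\rm meV},\qquad z=5.38+5.49i,\quad w=21.9-1.2i .\tag{19}$$
Rotating by $\theta^c$ to the basis of (8), its entries $12,13,22,23,33$ have moduli $7.6,\ 7.7,\ 36.0,\ 23.6,\ 7.9$ meV. By (15) and (17) they require
$$|h_{12}|,\ |h_{13}|,\ |h_{22}|,\ |h_{23}|,\ |h_{33}|=0.38,\ 0.52,\ 2.15,\ 1.92,\ 0.88 .\tag{20}$$
As in neutrino anarchy [22], the mild smallness of $\theta_{13}$ and of $m_2/m_3$ is due to these coefficients and is not predicted.

## IV. Experimental Tests

The lightest charged SU(2)$_2$ boson has mass $x/L$, where $x\tan x=g_W^2v_R^2L^2/2$ and $g_W$ is the 4D weak coupling. This gives 5.8 TeV. The Kaluza–Klein (KK) excitations of the standard gauge bosons start near $\pi/L\simeq13$ TeV. Hadron collider limits depend on the quark profiles, which we do not specify.

The predictions specific to the model are listed below. The rates in (iv)–(vi) are power counting estimates with unit coefficients. We use the rate formulae of [23] and the bounds of [4, 24].

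**(i) Normal ordering and a narrow range of masses.** Up to $O(\varepsilon^8)$, eq. (18) gives $\sum_iU_{ei}^2m_i=0$. The three terms form a triangle, so
$$|0.680\,m_1-0.298\,m_2|\le0.0222\,m_3 .\tag{21}$$
The consequences of this condition are known [25]. It fails for inverted ordering, where $m_1\simeq m_2>m_3$. With (2) it gives
$$2.3\le\frac{m_1}{\rm meV}\le6.3,\qquad61\le\frac{\sum m_i}{\rm meV}\le68 ,\tag{22}$$
to the accuracy shown. If CP is conserved, only the two endpoints are allowed.

**(ii) No observable neutrinoless double beta decay.** The effective mass is of order $\varepsilon^8m_3$, a few times $10^{-6}$ eV, compared with $7\cdot10^{-3}$ eV in [7]. Short distance contributions carry the same factor $\varepsilon^{12}e^{-b}$, because the arguments for rules 1 and 3 apply to them too.

**(iii) No proton decay and no neutron–antineutron oscillation.** This is rule 2.

**(iv) Suppressed $\mu\to e\gamma$.** Write the dipole operator at the cutoff as $(e\,m_\mu\vartheta/M_*^2)\,\bar e\sigma^{\alpha\beta}P_R\mu\,F_{\alpha\beta}$. Then
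$${\rm BR}(\mu\to e\gamma)=\frac{192\pi^3\alpha\,\vartheta^2}{G_F^2M_*^4}=3.2\cdot10^{-9}\,\vartheta^2\Big(\frac{100~{\rm TeV}}{M_*}\Big)^4 .\tag{23}$$
The charges of [7, 10] give $\vartheta\sim\varepsilon^2$. The BR is then $3\cdot10^{-11}$ at 100 TeV, and the bound requires $M_*\gtrsim350$ TeV.

In our model the largest overlap is $K_{33}$, so $\vartheta\lesssim\varepsilon^8m_\tau/m_\mu$ and the BR is at most about $4\cdot10^{-15}$. The $n_1$–$\chi_1$ loop does not change this. It corresponds to $\vartheta\sim\varepsilon^8(M_*/m_{\chi_1})^4/16\pi^2\sim\varepsilon^8$.

**(v) Observable $\mu\to3e$.** Kinetic terms on brane 1 mix $e_L$ and $\mu_L$ by an angle of order $\varepsilon^8$. Exchange of the horizontal gauge boson then gives the operator $G(\bar e_L\gamma^\alpha\mu_L)(\bar e\gamma_\alpha e)$, with
$$G\sim\frac{|Q_1(Q_2-Q_1)|\,\varepsilon^8}{2v_S^2}=\frac{24\,\varepsilon^6}{M_*^2},\qquad{\rm BR}(\mu\to3e)=\frac{3G^2}{8G_F^2}\sim10^{-14}.\tag{24}$$
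The present bound is $10^{-12}$. The corresponding coupling to quarks is $G/27$. It gives $\mu$–$e$ conversion at the level of $10^{-14}$, against a bound of $7\cdot10^{-13}$.

The same boson generates a four-electron interaction with scale $\sqrt2v_S/6\simeq7$ TeV. LEP requires this scale to exceed roughly 6 TeV [26], so $v_S\gtrsim25$ TeV. For $M_*\le100$ TeV the estimate (24) therefore cannot fall much below $10^{-15}$. This is the range that Mu3e will explore [27].

**(vi) Tau decays.** The symmetry does not suppress $\tau\to\mu$ transitions, but they are within the bounds. Even for $\vartheta=1$, the analogue of (23) gives ${\rm BR}(\tau\to\mu\gamma)\simeq5\cdot10^{-10}$. The flavor dependent part of KK exchange is of order $g_W^2L^2/2a_3\simeq2\cdot10^{-9}~{\rm GeV}^{-2}$ before mixing angles are included. The bound on $\tau\to3\mu$ allows about $6\cdot10^{-9}~{\rm GeV}^{-2}$.

## V. Discussion and Conclusion

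We have obtained the lepton masses and mixing in an LRS model with a 100 TeV cutoff. The bulk fermion masses, the triplet mass and the brane VEVs all lie between $0.2M_*$ and $0.7M_*$. Three mechanisms are at work:

(i) Localization of parity partners at opposite ends of the interval gives the charged lepton hierarchy.

(ii) Breaking $B-L$ and U(1)$_H$ on different branes makes the neutrino masses exponentially small.

(iii) The charges $(-3,1,1)$ reconcile large mixing with small $\mu\to e$ rates. With the normalization (7), anomaly cancellation also stabilizes the proton.

The third mechanism has a consequence beyond this model. By appendix A, a single-flavon U(1) that suppresses $\mu\to e$ strongly must suppress $M^\nu_{ee}$ by the same factor, under the hypotheses stated there.

Brane kinetic terms and a Higgs profile that is not flat change the numbers in (15)–(17) and (20) by factors of order one. They do not affect rules 1–3, the structure (18) or the prediction (22).

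Some questions remain open. The gauge hierarchy is reduced but not removed, and the Higgs mass is more finely tuned than for the lower cutoff of [7]. The horizontal symmetry does not suppress the electron electric dipole moment. A cutoff dipole with unit coefficient and phase $\varphi$ gives $d_e\sim2\cdot10^{-27}\sin\varphi\ e\,$cm, and the bound [28] requires $\varphi\lesssim2\cdot10^{-3}$. We must therefore assume that the flavor conserving couplings are nearly real, as was assumed for all couplings in [7]. Quarks enter only through anomaly cancellation, and their masses and flavor changing processes need further structure. Finally, $S_2$ and the lightest $n_1$ are stable within the effective theory, and we have not studied their cosmology.

## Appendix A: The Choice of Horizontal Charges

Consider any U(1) broken by one parameter $\varepsilon<1$ of unit charge. Suppose that in the charged lepton mass basis
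$$M^\nu_{\alpha\beta}=m\,c_{\alpha\beta}\,\varepsilon^{|x_\alpha+x_\beta|},\qquad|c_{\alpha\beta}/c_{\gamma\delta}|\le C,\tag{A1}$$
where an entry vanishes if its exponent is not an integer. The $x_\alpha$ are the doublet charges, shifted by half the charge of the Higgs fields in the mass operator. Transitions between the electron and muon doublets are suppressed by $\xi=\varepsilon^{|x_e-x_\mu|}$. Define $t$ by $\varepsilon^t=1/(13C)$.

**Proposition.** *Let (A1) reproduce (2) and (3) with normal ordering and $\sum m_i\le0.1$ eV. If $\xi<1/(13C)$, then*
$$|x_\mu-x_\tau|\le t,\qquad|x_e+3x_\mu|\le3t,\qquad|M^\nu_{ee}|\le C\,\xi\,m_3 .\tag{A2}$$
*In particular, as $\xi\to0$ at fixed $C$, the ratios $x_e:x_\mu:x_\tau$ tend to $-3:1:1$.*

*Proof.* Every entry of $M^\nu$ has modulus at most $m_3$. Call an entry large if its modulus is at least $m_3/13$.

The bound on $\sum m_i$ gives $m_2\le0.44\,m_3$, and (3) gives $|U_{\mu3}|^2,|U_{\tau3}|^2\ge0.41$. Hence, for $\alpha=\mu,\tau$,
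$$|M^\nu_{\alpha\alpha}|\ge|U_{\alpha3}|^2m_3-(1-|U_{\alpha3}|^2)m_2\ge0.15\,m_3 ,$$
so both of these entries are large. Moreover $\sum_\beta|M^\nu_{e\beta}|^2\ge|U_{e3}|^2m_3^2>3(m_3/13)^2$, so some entry in the first row is large.

Since $M^\nu_{\mu\mu}\ne0$, the number $2x_\mu$ is an integer. All three flavors mix, so the nonzero off-diagonal entries connect them. It follows that all the $x_\alpha$ equal $x_\mu$ modulo one, and all six exponents are integers.

Let $p$ be the smallest exponent. Comparing any entry with the one of exponent $p$ gives
$$|M^\nu_{\alpha\beta}|\le C\,\varepsilon^{|x_\alpha+x_\beta|-p}\,m_3 .\tag{A3}$$
The exponent of a large entry therefore lies in $[p,p+t]$. We now use the identity
$$2\max(|x|,|x'|)=|x+x'|+|x-x'| .\tag{A4}$$

For $(x_\mu,x_\tau)$ the left side is at most $p+t$, while $|x_\mu+x_\tau|\ge p$. Thus $|x_\mu-x_\tau|\le t$, and $|x_\mu+x_\tau|$ also lies in $[p,p+t]$.

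For $(x_e,x_\mu)$ the hypothesis on $\xi$ says that $|x_e-x_\mu|>t$. The right side of (A4) then exceeds $p+t\ge2|x_\mu|$. So the maximum is $|x_e|$, and $2|x_e|\ge p+|x_e-x_\mu|$. By (A3), $|M^\nu_{ee}|\le C\xi m_3<m_3/13$.

The large entry of the first row is therefore $M^\nu_{e\alpha}$ with $\alpha=\mu$ or $\tau$. Both $x_e+x_\alpha$ and $x_\mu+x_\alpha$ have moduli in $[p,p+t]$. If they had the same sign we would get $|x_e-x_\mu|\le t$, which is excluded. Hence $|x_e+x_\mu+2x_\alpha|\le t$, and $|x_e+3x_\mu|\le3t$ follows.

Finally, $|x_e-x_\mu|/t=\ln(1/\xi)/\ln(13C)$ diverges as $\xi\to0$, which gives the limiting ratios. ∎

For $M_*\le100$ TeV, eq. (23) with $\vartheta\sim\xi$ requires $\xi\lesssim7\cdot10^{-3}$. This meets the hypothesis for any $C\le10$. The proposition does not cover discrete groups, several flavons, or seesaw models in which negative powers of $\varepsilon$ spoil the form (A1).

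## Appendix B: The Vacuum and the Profiles

### 1. The brane potential

We take
$$V=\lambda_\chi(|\chi|^2-v_R^2)^2+\lambda_S(|S|^2-v_S^2)^2+\lambda|\chi|^2|S|^2 ,\tag{B1}$$
where $\lambda_\chi$ includes the effect of triplet exchange. At $(|\chi|,|S|)=(0,v_S)$ the field $\chi$ has squared mass $\lambda v_S^2-2\lambda_\chi v_R^2$. At $(v_R,0)$ the field $S$ has squared mass $\lambda v_R^2-2\lambda_Sv_S^2$. When both are positive, (10) is a local minimum.

The brane in the higher minimum can tunnel. To estimate the rate, work near $\lambda_\chi=\lambda_S=\lambda/6\equiv\lambda_0$ and $v_R=v_S\equiv v$. In terms of the canonical fields $s_\pm=|\chi|\pm|S|$, the potential is $\frac12\lambda_0\sum_\pm(s_\pm^2-v^2)^2$ plus a constant. The wall between the minima is a kink in $s_-$, with tension $T=\frac43\sqrt{\lambda_0}\,v^3$.

For an energy splitting $r\lambda_0v^4$, the thin wall action [29] is
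$$S_E=\frac{27\pi^2T^4}{2(r\lambda_0v^4)^3}\simeq\frac{420}{\lambda_0r^3}.\tag{B2}$$
A lifetime longer than the age of the universe needs $S_E\gtrsim4\ln(v/H_0)\simeq430$. For $\lambda_0=r=0.2$, for example, $S_E\simeq3\cdot10^5$.

### 2. The fermion overlaps

With $u=y/L$, the normalized zero modes of $L_1^i$ and $L_2^i$ are $N_ie^{-a_iu}/\sqrt L$ and $N_ie^{-a_i(1-u)}/\sqrt L$. Here $N_i^2=a_ie^{a_i}/\sinh a_i\simeq2a_i$. For a Higgs profile $\omega(u)\geq0$,
$$K_{ij}=N_iN_j\,e^{-(a_i+a_j)/2}\int_0^1du\;\omega(u)\,e^{-(a_i-a_j)(u-1/2)} .\tag{B3}$$
Setting $\omega=1$ gives (12). For a general profile, each $K_{ii}$ is multiplied by $\int\omega\,du$, and $K_{23}$ by a number between $\min\omega$ and $\max\omega$.

### 3. The triplet VEVs

Let $\delta_s(y)$ be the neutral component of $\Delta_s$. Define $m=b/L$, $\mu^2=\gamma k^2/(M_*L)$ and $J=\kappa\sqrt{M_*}\,v_R^2$. Up to signs that can be absorbed in $\gamma$ and $\kappa$, the linearized equations from (8) and (9) are
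$$\delta_1''=m^2\delta_1+\mu^2\delta_2,\qquad\delta_2''=m^2\delta_2+\mu^2\delta_1 .\tag{B4}$$
The boundary conditions are $\delta_2'(L)=J$ and $\delta_1'(L)=\delta_1'(0)=\delta_2'(0)=0$. Quartic terms are of relative size $(v_R/m)^4\simeq0.04$ at brane 2 and fall exponentially away from it. Brane mass terms would change the result by a factor of order one.

The combinations $\delta_\pm=\delta_2\pm\delta_1$ decouple, with $m_\pm^2=m^2\pm\mu^2$:
$$\delta_\pm(y)=\frac{J\cosh m_\pm y}{m_\pm\sinh m_\pm L}.\tag{B5}$$
To first order in $\mu^2$,
$$\delta_1(0)=\mu^2\frac{\partial}{\partial m^2}\frac{J}{m\sinh mL}=-\mu^2JL^3\,\frac{1+b\coth b}{2b^3\sinh b}.\tag{B6}$$
By (9), $M^\nu_{ij}=h_{ij}\,\varepsilon^{|Q_i+Q_j|}N_iN_j\,\delta_1(0)/(LM_*^{3/2})$. Substituting (B6) gives (17).

## References

[1] JUNO Collaboration, arXiv:2609.37895.

[2] F. Capozzi, E. Lisi, F. Marcone and A. Marrone, arXiv:2612.34662.

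[3] I. Esteban et al., arXiv:2612.27390.

[4] MEG II Collaboration, arXiv:2504.15711.

[5] N. Arkani-Hamed, S. Dimopoulos and G. Dvali, hep-ph/9803315.

[6] J. C. Pati and A. Salam, Phys. Rev. D 10, 275 (1974); R. N. Mohapatra and J. C. Pati, Phys. Rev. D 11, 566 (1975); G. Senjanović and R. N. Mohapatra, Phys. Rev. D 12, 1502 (1975).

[7] G. Perez, hep-ph/0208102.

[8] C. D. Froggatt and H. B. Nielsen, Nucl. Phys. B 147, 277 (1979).

[9] N. Arkani-Hamed and M. Schmaltz, hep-ph/9903417; D. E. Kaplan and T. M. P. Tait, hep-ph/0110126.

[10] K. Kiers, M. Assis, D. Simons, A. A. Petrov and A. Soni, hep-ph/0510274.

[11] O. Khasanov and G. Perez, hep-ph/0108176.

[12] C.-H. Lee, P. S. B. Dev and R. N. Mohapatra, arXiv:1309.0774.

[13] Y. Mimura and S. Nandi, hep-ph/0203126; R. N. Mohapatra and A. Pérez-Lorenzana, hep-ph/0205347.

[14] H. Davoudiasl, R. Kitano, G. D. Kribs and H. Murayama, hep-ph/0502176; M.-C. Chen, A. de Gouvêa and B. A. Dobrescu, hep-ph/0612017.

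[15] N. Arkani-Hamed, S. Dimopoulos, G. Dvali and J. March-Russell, hep-ph/9811448; E. Ma, M. Raidal and U. Sarkar, hep-ph/0006046.

[16] D. Wyler and L. Wolfenstein, Nucl. Phys. B 218, 205 (1983).

[17] K. Agashe, T. Okui and R. Sundrum, arXiv:0810.1277.

[18] E. Ma, hep-ph/9709474; T. Araki, J. Heeck and J. Kubo, arXiv:1203.4951.

[19] J. Davighi, A. Greljo and A. E. Thomsen, arXiv:2202.05275.

[20] J. Jenkins, arXiv:0810.1263.

[21] N. Arkani-Hamed, A. G. Cohen and H. Georgi, hep-th/0103135; C. G. Callan and J. A. Harvey, Nucl. Phys. B 250, 427 (1985).

[22] L. J. Hall, H. Murayama and N. Weiner, hep-ph/9911341.

[23] Y. Kuno and Y. Okada, hep-ph/9909265; R. Kitano, M. Koike and Y. Okada, hep-ph/0203110.

[24] S. Navas et al. (Particle Data Group), Phys. Rev. D 110, 030001 (2024).

[25] Z.-z. Xing, hep-ph/0305195; J. T. Penedo and S. T. Petcov, arXiv:2603.06787.

[26] M. Carena, A. Daleo, B. A. Dobrescu and T. M. P. Tait, hep-ph/0408098.

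[27] Mu3e Collaboration, arXiv:2009.11690.

[28] T. S. Roussy et al., arXiv:2212.11841.

[29] S. Coleman, Phys. Rev. D 15, 2929 (1977).
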